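\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\cX{\mathcal X}\def\cV{\mathcal V}\def\cH{\mathcal H}\def\cS{\mathcal S}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\inv}{inv}
\def\Fr{\mathrm{Fr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{Selmer ranks of abelian varieties in dihedral and Kummer extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $A$ be an abelian variety over a number field $k$, and $K/k$ any quadratic extension. For almost all primes $p$ we construct an infinite anticyclotomic extension of $K$ of exponent $p$ in which the Selmer group of every new irreducible constituent has dimension at most one, and vanishes unless the constituent is symplectic. In particular the parity lower bound of Mazur and Rubin is attained, for finitely many elliptic curves simultaneously. Kummer extensions are treated at the same time.
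\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The rank of an abelian variety is expected to grow in a typical field extension only when a sign forces it to grow. The simplest extensions in which signs do force growth are the dihedral ones. We study the rank in these extensions, and in their Kummer analogues, over an arbitrary number field.

Let $k$ be a number field, $p$ an odd prime, and $\omega:G_k\to\F_p^\times$ a character of even order, cutting out the field $K$. An \emph{$\omega$-extension} is an abelian extension $L/K$ of exponent $p$ which is Galois over $k$, and such that $G_k$ acts on $\Gal(L/K)$ by $\omega$. If $\omega$ is quadratic, these are the generalized dihedral extensions. If $k=\Q$ and $\omega$ is the cyclotomic character, they are generated over $\Q(\mu_p)$ by $p$-th roots of rational numbers.

For an abelian variety $A$ over $k$, write $r_p(A/L)$ for the corank of the $p^\infty$-Selmer group over $L$. If $\chi$ is a character of $\Gal(L/K)$, the representation $V_pA\otimes\Ind_K^k\chi$ is self-dual, so its Selmer group is subject to a parity constraint. Mazur and Rubin \cite{MR1} proved, for an elliptic curve $E$ and a dihedral extension satisfying some local conditions, that every $\chi$ occurs in the Selmer group over $L$ once $r_p(E/K)$ is odd.

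\begin{quest}\label{quest}
Is parity the only obstruction? That is, are there infinitely many $\omega$-extensions in which the Selmer ranks of $A$ are as small as parity allows?
\end{quest}

For elliptic curves over $\Q$ and the anticyclotomic $\Z_p$-extension of an imaginary quadratic field, the corresponding statement is a conjecture of Mazur \cite{Ma}. It was established, under local hypotheses, by the non-vanishing theorems of Vatsal \cite{V} and Cornut \cite{C} together with Euler systems of CM points \cite{BD}. See \cite{CV} for CM extensions of totally real fields. These methods need $A$ to be of $\mathrm{GL}_2$-type and $K$ to be a CM field. For real quadratic $K$, Darmon and Rotger \cite{DR} bound the Mordell--Weil group when the twisted $L$-value is assumed not to vanish.

Over general fields, Mazur and Rubin \cite{MR2} found many cyclic extensions in which $A$ acquires no new points. They assume that $A$ is simple with all its endomorphisms defined over the base, and $p$ is taken from a set of positive density. They single out the dihedral extensions as the exceptional class \cite[Question 1.11]{MR2}. Smith \cite{Sm} determined the distribution of $p^\infty$-Selmer groups in twist families of degree $p$, under technical conditions on the residual representation.

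We answer Question \ref{quest} with no assumption on the endomorphisms or the reduction of $A$, or on the signature of $K$. An irreducible representation $\Pi$ of $G_k$ over $\bar\Q_p$ is called \emph{symplectic} (resp.\ \emph{orthogonal}) if it has a non-zero alternating (resp.\ symmetric) equivariant pairing to $\bar\Q_p(1)$.

\begin{thm}[Minimal rank theorem]\label{thm-main}
Let $A$ be an abelian variety over $k$, and $R$ a finite set of places of $k$. Suppose that
\begin{enumerate}
\item some $\sigma\in G_{K(\mu_p)}$ has no non-zero fixed vector in $A[p]$,
\item some $\tau\in G_K$ acts on $A[p]$ by a scalar different from $1$.
\end{enumerate}
Then there is an infinite $\omega$-extension $L_\infty/K$, completely split at the places above $R$, with the following property. For every character $\chi\ne1$ of $\Gal(L_\infty/K)$ and every irreducible constituent $\Pi$ of $V_pA\otimes\Ind_K^k\chi$,
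$$\dim H^1_f(k,\Pi)\le1,$$
and $H^1_f(k,\Pi)=0$ unless $\Pi$ is symplectic.
\end{thm}

\begin{cor}\label{cor-main}
Let $A_1,\dots,A_t$ be abelian varieties over $k$ with $\End_K(A_i)=\Z$ and with polarizations of degree prime to $p$. Suppose that their product satisfies (1) and (2). Then there is an infinite $\omega$-extension $L_\infty/K$ such that, for each $i$ and each finite subextension $L/K$,
$$r_p(A_i/L)=\begin{cases}r_p(A_i/K)&\text{if $r_p(A_i/K)$ is even,}\\ r_p(A_i/K)+[L:K]-1&\text{if $r_p(A_i/K)$ is odd.}\end{cases}$$
In the even case $A_i(L_\infty)=A_i(K)$.
\end{cor}

The two conditions are mild. For fixed $A$ and $K$ they hold for all but finitely many $p$ (Lemma \ref{lem-large}). They also hold whenever an element of $G_K$ acts on $A[p]$ by $-1$, so $p=3$ is allowed.

For example, let $E_1,\dots,E_t$ be non-CM elliptic curves over $\Q$, and $K$ a real or imaginary quadratic field. By \cite{DD} the parity of $r_p(E_i/K)$ is given by the root number $w(E_i/K)$. So for almost all $p$ there are infinitely many ring class characters $\chi$ of $K$ of order $p$ with
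$$\dim H^1_f(K,V_pE_i\otimes\chi)=\tfrac12\bigl(1-w(E_i/K)\bigr)\qquad(1\le i\le t).$$
Similarly, if $E/\Q$ has surjective mod $p$ representation and $r_p(E/\Q(\mu_p))$ is even, then $E(\Q(\sqrt[p]d))=E(\Q)$ for infinitely many fields $\Q(\sqrt[p]d)$.

The theorem is an existence statement about Selmer groups. We obtain no density, and no non-vanishing of $L$-values. In the odd case we obtain only an upper bound for the Mordell--Weil rank.

\medskip
The proof does not try to make the mod $p$ Selmer group small. We twist only at the \emph{silent} primes of \cite{MR2}, which leave that group unchanged, and we start from a twist of least Selmer rank. After adding auxiliary primes that kill a dual Selmer group, as in \cite{W} and \cite{TW}, all cohomology classes lift to the group ring of any finite group of such twists. Their localizations are then polynomial functions of the twist. The degree and the target of these functions do not depend on the size of the group.

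If the rank is larger than the theorem allows, the Selmer classes cut out a lattice with an invariant symmetric form. This gives a multilinear form $\Theta$ on the group of twists. Minimality forces $\Theta$ to vanish on a positive proportion of cubes. On the other hand, a reciprocity law computes $\Theta$ by Frobenius elements, and shows that it is too non-degenerate for this.

Comparing higher Selmer groups along cubes of twists is an idea of Smith \cite{Sm}. The use of commutators to move a pairing through silent primes appears, for the first Cassels--Tate pairing at $2$, in Morgan's paper \cite{Mo}. Working with the lattice cut out by the Selmer classes frees us from any irreducibility or semi-simplicity assumption modulo $p$.

Section \ref{sec-poly} contains the combinatorial criterion. Lifting to group rings is treated in \S\ref{sec-coh}. The form $\Theta$ is defined in \S\ref{sec-min} and computed in \S\ref{sec-rec}. The theorem and its corollary are deduced in \S\ref{sec-final}.

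\section{Conventions}
We put $C=\Gal(K/k)$ and $e=\sharp C$. Since $e$ is prime to $p$, restriction identifies the cohomology over $k$ of a $\Z_p[G_k]$-module with the $C$-invariants of its cohomology over $K$. A decomposition group is fixed at each place of $k$ and of $K$, and $\Fr$ denotes an arithmetic Frobenius element.

Let $\zeta$ be a primitive $p$-th root of unity, $O=\Z_p[\zeta]$ and $\pi=\zeta-1$. We write $\alpha\mapsto\alpha^\iota$ for the involution $\zeta\mapsto\zeta^{-1}$. The group $G_k$ acts on $O$ by $g(\zeta)=\zeta^{\omega(g)}$. Fix $\theta\in O$ with $\theta^{p-1}=-p$. It is a uniformizer, $\theta^\iota=-\theta$, and $g(\theta)/\theta$ is the Teichm\"uller lift of $\omega(g)$.

For a finite module $M$ we put $M^*=\Hom(M,\mu_{p^\infty})$. If $M$ is an $O$-module, then $O$ acts on $M^*$ by $(\alpha f)(u)=f(\alpha^\iota u)$. Thus $M(\chi)^*=M^*(\chi)$ for any character $\chi:G_K\to\langle\zeta\rangle$.

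We use local duality, the local Euler characteristic formula and Poitou--Tate duality as in \cite[Chapter I]{Mi}. The groups $H^1_f$ are those of \cite{BK}. For a lattice, $H^1_f$ is the inverse image of the rational $H^1_f$. Local classes in $H^1_f$ are orthogonal under any equivariant pairing of de Rham representations to $\Q_p(1)$ \cite[Proposition 3.8]{BK}.

If $B$ is an abelian variety over $k$, then $\dim H^1_f(k,V_pB)=r_p(B/k)$, and the local $H^1$ of $V_pB$ vanishes at places not above $p$. By Faltings \cite{Fa}, $V_pB$ is semi-simple with commutant $\End_k(B)\otimes\Q_p$.

By \emph{Sah's lemma} we mean the vanishing of $H^1(\Gamma,M)$ when $\gamma-1$ is bijective on $M$ for some central $\gamma\in\Gamma$.

\section{Polynomial maps}\label{sec-poly}
A map of abelian groups has \emph{degree $\le d$} if all its $(d+1)$-fold differences vanish. For elements $a_1,\dots,a_m$ and $I\subset\{1,\dots,m\}$ we put $a_I=\sum_{i\in I}a_i$. The two lemmas below are of a known kind; compare \cite{AM} for the first and \cite{BNS} for the second.

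\subsection{Level sets}
\begin{lem}\label{lem-level}
Let $\mathcal A$ be a finite abelian $p$-group and $d\ge1$. There is $\epsilon>0$ such that, for every finite $\F_p$-vector space $\cV$ and every $f:\cV\to\mathcal A$ of degree $\le d$, the set $Z=\{a:f(a)=f(0)\}$ has density at least $\epsilon$.
\end{lem}
\begin{proof}
Let $J$ be the augmentation ideal of $\F_p[\mathcal A]$. Choose $t$ with $J^t=0$, and put $n=dt$. Given $a_1,\dots,a_n$, we can write $f(a_I)=\sum_{I'\subset I}b_{I'}$ with $b_{I'}=0$ for $\sharp I'>d$. Hence
$$[f(a_I)]=[f(0)]\prod_{\emptyset\ne I'\subset I}(1+u_{I'}),\qquad u_{I'}=[b_{I'}]-1\in J.$$
In the alternating sum over $I$, a monomial in the $u_{I'}$ survives only if its index sets cover $\{1,\dots,n\}$. Such a monomial lies in $J^t=0$.

Taking the coefficient of $[f(0)]$ gives $\sum_I(-1)^{\sharp I}1_Z(a_I)=0$ in $\F_p$. As $0\in Z$, some $a_I$ with $I\ne\emptyset$ lies in $Z$. When the $a_i$ are chosen at random, each such $a_I$ is uniformly distributed. So we may take $\epsilon=2^{-n}$.
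\end{proof}

\subsection{The cube criterion}
\begin{lem}\label{lem-box}
Let $\Theta:P_1\times\dots\times P_m\to\F_p$ be a multilinear form on finite vector spaces. Let $U=U_1\cap\dots\cap U_m$, where membership in $U_i$ does not depend on the $i$-th coordinate. If $\Theta$ vanishes on $U$, then
$$(\text{density of }U)^{2^m}\le\mathrm{Prob}\bigl(\Theta(a_1,\dots,a_{m-1},\,\cdot\,)=0\bigr).$$
\end{lem}
\begin{proof}
For a non-trivial complex character $\psi$ of $\F_p$, the density of $U$ is the mean of $\psi(\Theta)\prod_i1_{U_i}$. Apply the Cauchy--Schwarz inequality once for each coordinate. The $i$-th application doubles the $i$-th variable and removes the factors coming from $U_i$. This bounds the left side by the mean of $\psi(\Theta(a_1-a_1',\dots,a_m-a_m'))$. Averaging first over the last variable shows that this mean is the right side.
\end{proof}

\begin{prop}[Cube criterion]\label{prop-cube}
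Given $m\ge2$ and a finite abelian $p$-group $\mathcal A$, there is an integer $r$ with the following property. Let $\cV=\cV_0\oplus\cV_1$ be a finite $\F_p$-vector space with $\dim\cV_0=r$. Let $F:\cV\to\mathcal A$ have degree $\le m-1$. Let $\Theta$ be a multilinear form on $\cV_0^{m-1}\times\cV_1$ such that $\Theta(a_1,\dots,a_{m-1},\,\cdot\,)\ne0$ whenever $a_1,\dots,a_{m-1}$ are linearly independent. Then there is a tuple with
$$\Theta(a_1,\dots,a_m)\ne0\quad\text{and}\quad F(a_I)=F(0)\text{ for all }I\subset\{1,\dots,m\}.$$
\end{prop}
\begin{proof}
Let $U$ be the set of tuples with $F(a_I)=F(0)$ for all proper subsets $I$. On $U$ the equality holds for the full set too, since the $m$-fold differences of $F$ vanish. By Lemma \ref{lem-level}, $U$ has density at least some $\epsilon>0$ depending only on $m$ and $\mathcal A$. Each condition defining $U$ omits a coordinate. If $\Theta$ vanished on $U$, Lemma \ref{lem-box} would give $\epsilon^{2^m}\le p^{m-1-r}$. This is false for large $r$.
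\end{proof}

\section{Cohomology over group rings}\label{sec-coh}
Until the end of \S\ref{sec-rec} we keep the hypotheses of Theorem \ref{thm-main}. We replace $\sigma$ and $\tau$ by their prime-to-$p$ parts, which preserves (1) and (2). Then $\sigma$ is trivial on every Galois $p$-extension of $K(\mu_p)$, and $\tau$ is trivial on every Galois $p$-extension of $K$. Moreover $\tau$ acts on $T_pA$ by a scalar which is not $1$ modulo $p$.

We enlarge $R$ so that it contains the infinite places, the primes of bad reduction of $A$, the primes ramified in $K$, and the primes of residue characteristic at most $p[K:\Q]+1$. We also arrange that the primes above $R$ generate the class group of $K$. The letters $S$, $S_0$, $S_1$ denote finite sets of places of $k$ containing $R$.

\subsection{Silent primes}
\begin{dfn}
A prime $q\notin R$ of $k$ is silent if it splits completely in $K(\mu_p)$ and $\Fr_q$ has no non-zero fixed vector in $A[p]$. A finite $\Z_p[G_K]$-module is admissible if its composition factors occur in $A[p]$, and it is unramified outside $R$ and the silent primes.
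\end{dfn}

As $A$ is isogenous to its dual, the dual of an admissible module is admissible. Admissible modules have no non-zero $G_K$-invariants.

\begin{lem}\label{lem-silent}
If $N$ is admissible and $w$ lies above a silent prime, then $H^i(K_w,N)=0$ for all $i$.
\end{lem}
\begin{proof}
No composition factor of $N$ or $N^*$ has a non-zero vector fixed by $\Fr_w$. So $H^0$ and $H^2$ vanish, and the Euler characteristic formula does the rest.
\end{proof}

For admissible $N$ put
$$H^1_S(N)=H^1(G_{K,S\cup Q},N),\qquad\cH(N)=\bigoplus_{w\mid S}H^1(K_w,N).$$
Here $Q$ is any finite set of silent primes such that $N$ is unramified outside $S\cup Q$. By Lemma \ref{lem-silent} the finite group $H^1_S(N)$ does not depend on $Q$. We write $\loc:H^1_S(N)\to\cH(N)$ for localization.

\subsection{Twisting classes}
Let $\cX(S)\subset H^1(k,\F_p(\omega))$ be the group of classes which are trivial at $S$ and ramified only at silent primes. We choose cocycles representing these classes, linearly in the class. The restriction of $a\in\cX(S)$ to $G_K$ is a homomorphism. It cuts out an $\omega$-extension split above $S$, and we put $\chi_a=\zeta^a$. By the condition on the class group, each non-zero $a$ is ramified at some silent prime outside $S$.

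\begin{lem}\label{lem-supply}
There is a finite abelian $p$-extension $K(S)$ of $K(\mu_p)$, Galois over $k$, with the following property. For each silent prime $q\notin S$ which splits completely in $K(S)$, some $a\in\cX(S)$ is ramified at $q$ and nowhere else. In particular $\cX(S)$ is infinite.
\end{lem}
\begin{proof}
Let $K(S)$ be cut out over $K(\mu_p)$ by the finite group $H^1(G_{k,S},\mu_p(\omega^{-1}))$. This group is the dual Selmer group for the conditions ``trivial at $S$, unramified elsewhere'', and it restricts to zero at $q$. By Poitou--Tate duality, the classes which are trivial at $S$ and unramified outside $q$ surject onto $H^1(k_q,\F_p)/H^1_{\mathrm{unr}}(k_q,\F_p)\ne0$. Any prime with Frobenius element close to $\sigma$ satisfies the hypothesis.
\end{proof}

For a finite subgroup $\cV\subset\cX(S)$ put $\Delta=\Hom(\cV,\F_p)$. We regard each $a\in\cV$ as a linear function on $\Delta$. For $g\in G_k$ define $\delta_g\in\Delta$ by $a(\delta_g)=a(g)$. Then $G_k$ acts on the set $\Delta$ by $\delta\mapsto\omega(g)\delta+\delta_g$. We give $M[\Delta]=M\otimes_{\Z_p}\Z_p[\Delta]$ the diagonal action.

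The decomposition groups of $K$ above $S$ act trivially on $\Delta$, so $\cH(M[\Delta])=\cH(M)[\Delta]$. If $M$ is an $O[G_K]$-module and $a\in\cV$, then $u[\delta]\mapsto\zeta^{a(\delta)}u$ is a $G_K$-map $M[\Delta]\to M(\chi_a)$. We denote the image of a class $\tilde y$ under this map by $\tilde y(a)$. Thus
\begin{equation}\label{eq-spec}
\loc\tilde y=\sum_\delta c_\delta[\delta]\quad\Longrightarrow\quad\loc\tilde y(a)=\sum_\delta\zeta^{a(\delta)}c_\delta\in\cH(M).
\end{equation}

\subsection{Auxiliary primes}
\begin{prop}[Lifting]\label{prop-lift}
Let $M_0$ be an admissible module on which $\tau$ acts by a scalar. Any set $S_0$ is contained in a set $S$ with the following properties, for every subquotient $M$ of $M_0$ or of $M_0^*$.
\begin{enumerate}
\item The map $\loc$ is injective on $H^1_S(M)$.
\item For finite subgroups $\cV'\subset\cV\subset\cX(S)$, with duals $\Delta'$ and $\Delta$, the map $H^1_S(M[\Delta])\to H^1_S(M[\Delta'])$ is surjective.
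\end{enumerate}
If $M$ is a $G_k$-module, the map in (2) is also surjective on $C$-invariants.
\end{prop}
\begin{proof}
Put $K'=K(M_0,M_0^*,A[p])$. The image of $\tau$ is central in $\Gal(K'/K)$. Let $N$ be a composition factor of $A[p]$. By Sah's lemma, a non-zero class in $H^1_{S_0}(N)$ restricts to a non-zero homomorphism on $G_{K'}$. By the Chebotarev density theorem, the class is non-zero at some prime of $K$, not above $S_0$, which splits completely in $K'$. Choose such a prime for each $N$ and each class. Let $\Sigma$ be the resulting finite set, and let $S$ consist of $S_0$ and the primes below $\Sigma$.

Let $N$ be any admissible module on which the decomposition groups at $\Sigma$ act trivially. We claim that a class in $H^1_S(N)$ with trivial localization is zero. Such a class lies in $H^1_{S_0}(N)$. So it suffices to prove that
$$H^1_{S_0}(N)\longrightarrow\bigoplus_{w\in\Sigma}\Hom(G_{K_w},N)$$
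is injective. Both sides are left exact in $N$, so this follows from the simple case by induction on the length. The claim gives (1).

For (2), the kernel of $M[\Delta]\to M[\Delta']$ is $M\otimes J$, where $J$ is a $\Z_p$-direct summand of $\Z_p[\Delta]$. The obstruction to lifting a class lies in $H^2(G_{K,S\cup Q},M\otimes J)$. It vanishes above $S$, where the surjection splits. It vanishes above $Q$ by Lemma \ref{lem-silent}. The group of such locally trivial classes is dual to the kernel of $\loc$ on $H^1_S((M\otimes J)^*)$, which is zero by the claim. The last assertion follows by averaging over $C$.
\end{proof}

\section{A twist of least rank}\label{sec-min}
For $0\ne a\in\cX(R)$, let $W_a$ be $V_pA\otimes_{\Z_p}O$ with the action
$$g(u\otimes\alpha)=gu\otimes\zeta^{a(g)}g(\alpha)\qquad(g\in G_k).$$
Let $k_a/k$ be the field of degree $p$ defined by the transitive action $t\mapsto\omega(g)t+a(g)$ on $\F_p$. Then $W_a$ is the rational Tate module of $(\Res_{k_a/k}A)/A$, and
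\begin{equation}\label{eq-dec}
W_a\otimes_{\Q_p}\bar\Q_p\simeq\bigoplus_{j\in\F_p^\times/\omega(G_k)}V_pA\otimes\Ind_K^k\chi_a^j.
\end{equation}

Choose a non-zero $a_0\in\cX(R)$ for which $\dim H^1_f(K,W_{a_0})$ is as small as possible, and put $W=W_{a_0}$. Let $S_0$ consist of $R$ and the primes where $a_0$ ramifies. For $a\in\cX(S_0)$ we have $a_0+a\ne0$, so
\begin{equation}\label{eq-min}
\dim H^1_f(K,W(\chi_a))\ge\dim H^1_f(K,W).
\end{equation}

\subsection{The lattice cut out by the Selmer group}
Let $s=\dim_{\Q_p}H^1_f(k,W)$. Cocycles representing a basis combine to a cocycle $x:G_k\to W^s$. Let $G_\infty$ be the kernel of the action of $G_K$ on $W$, and put
$$Y=x(G_\infty)\subset W^s.$$
This is a compact $G_k$-stable subgroup. An inertia element at a prime where $a_0$ ramifies acts on $W$ by $\zeta$. Hence every $G_k$-stable $\Z_p$-submodule of $W^s$ is an $O$-module.

By Sah's lemma, applied to $\tau$, the cocycle $x|_{G_K}$ is a coboundary modulo $Y$. So we may assume that $x(G_K)\subset Y$. Its class in $H^1(K,Y)$ is $C$-invariant, because this group injects into $H^1(K,W^s)$. Since $x(G_\infty)=Y$, the class is non-zero in every non-zero quotient of $Y$.

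The main result of this section and the next is the following.

\begin{thm}\label{thm-key}
There is no non-zero $G_k$-equivariant symmetric pairing $Y\times Y\to\Q_p(1)$.
\end{thm}

Suppose from now on that $b$ is such a pairing. The inertia element just used shows that $b(\zeta u,\zeta v)=b(u,v)$. Hence $b=\mathrm{Tr}_{\Q_p(\zeta)/\Q_p}\circ h_0$ for a unique form $h_0$ with values in $\Q_p(\zeta)(1)$ which is $O$-linear in the first variable and $\iota$-linear in the second. By uniqueness, $h_0$ is Hermitian and $G_k$-equivariant.

Choose $j\in\Z$ so that the values of $h=\theta^jh_0$ generate $O(1)$. We use a bar for reduction modulo $\pi$. Then $\bar h:\bar Y\times\bar Y\to\mu_p$ is non-zero, and
\begin{equation}\label{eq-sym}
\bar h(v,u)=(-1)^j\bar h(u,v),\qquad\bar h(gu,gv)=\omega(g)^{-j}\,g\bar h(u,v)\quad(g\in G_k).
\end{equation}
By semi-simplicity there is a $G_k$-stable lattice $X=Y\oplus Y'$ in $W^s$, with $Y'$ stable. We extend $h$ by zero on $Y'$, and put $X_n=X/\pi^nX$.

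\subsection{Choice of the level}
For $a\in\cX(S_0)$ put $\cS(a)=H^1_f(K,X(\chi_a))$. This is a free $O$-module, and $\cS(a)/\pi$ injects into $H^1(K,\bar X)$. Its classes are unramified at every prime not above $p$ where $X(\chi_a)$ is unramified. We have $x\in\cS(0)$.

Let $\Sel(X_n)\subset H^1(K,X_n)$ consist of the classes lying in the image of $H^1_f(K_w,X)$ at every $w$. These finite groups have inverse limit $\cS(0)$. So for large $n$ the image of $\Sel(X_n)$ in $H^1(K,\bar X)$ is $\cS(0)/\pi$. Fix an integer $m\ge2$ with this property such that
$$m\equiv j\pmod{p-1}.$$
Fix $S\supset S_0$ as in Proposition \ref{prop-lift} for $M_0=X_{m+1}$. Neither $m$ nor $S$ will change again.

The form $h$ and the sum of the local invariants above $S$ define a pairing
$$\langle\ ,\ \rangle:\cH(X_{m+1})\times\cH(X_{m+1})\longrightarrow O/\pi^{m+1}.$$
It vanishes on two classes coming from $\bigoplus_wH^1_f(K_w,X)$. By the reciprocity law for the Brauer group and Lemma \ref{lem-silent}, it also vanishes on the localizations of two classes in $H^1_S(X_{m+1}(\chi_a))$, for any $a\in\cX(S)$.

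\subsection{Vanishing on cubes}\label{subsec-van}
Let $\cV\subset\cX(S)$ be finite with dual $\Delta$. Let $\tilde x\in H^1_S(X_{m+1}[\Delta])$ lift the class of $x$. For each $y\in H^1_S(X_m^*)$ choose a lift $\tilde y\in H^1_S(X_m^*[\Delta])$. Define
$$F(a)=\bigl(\loc\tilde x(a)\bmod\pi^m,\ (\loc\tilde y(a))_y\bigr)\in\mathcal A:=\cH(X_m)\oplus\bigoplus_y\cH(X_m^*).$$
The group $\mathcal A$ does not depend on $\cV$, and it is killed by $\pi^m$. By \eqref{eq-spec}, each difference operator contributes a factor divisible by $\pi$. So $F$ has degree $\le m-1$.

Write $\loc\tilde x=\sum_\delta c_\delta[\delta]$ and $\Phi_\delta=\langle c_\delta,\loc x\rangle$. Define a multilinear form on $\cV^m$ by
$$\Theta(a_1,\dots,a_m)=\sum_{\delta\in\Delta}\bar\Phi_\delta\,a_1(\delta)\cdots a_m(\delta)\in\F_p.$$

\begin{prop}\label{prop-van}
If $F(a_I)=F(0)$ for all $I\subset\{1,\dots,m\}$, then $\Theta(a_1,\dots,a_m)=0$.
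\end{prop}
\begin{proof}
We first show that $F(a)=F(0)$ implies
\begin{equation}\label{eq-zero}
\langle\loc\tilde x(a),\loc x\rangle=0.
\end{equation}
Take $u\in\cS(a)$, with reduction $u_m$ modulo $\pi^m$. Under local duality, $\loc u_m$ is orthogonal to $\loc\tilde y(a)=\loc y$ for every $y$. By Poitou--Tate duality, $\loc u_m=\loc u'$ for some $u'\in H^1_S(X_m)$. Since $\chi_a$ is trivial above $S$, the class $u'$ lies in $\Sel(X_m)$. By Proposition \ref{prop-lift}~(1), $u$ and $u'$ have the same image in $H^1(K,\bar X)$.

By the choice of $m$, it follows that $\cS(a)/\pi\subset\cS(0)/\pi$. By \eqref{eq-min} this inclusion is an equality. So there is $x'\in\cS(a)$ with $\bar x'=\bar x$.

The class $\xi=\loc\tilde x(a)-\loc x$ dies in $\cH(X_m)$, so it comes from $\pi^mX/\pi^{m+1}X$. The class $\loc x-\loc x'$ comes from $\pi X/\pi^{m+1}X$. These two submodules are orthogonal for $h$. Therefore
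$$\langle\loc\tilde x(a),\loc x\rangle=\langle\xi,\loc x\rangle=\langle\xi,\loc x'\rangle=\langle\loc\tilde x(a),\loc x'\rangle=0.$$
The first and third equalities use the isotropy of $H^1_f$, and the last uses reciprocity. This proves \eqref{eq-zero}.

Now take the alternating sum of \eqref{eq-zero} over the $a_I$. By \eqref{eq-spec} we get
$$0=\sum_\delta\Phi_\delta\prod_{i=1}^m(\zeta^{a_i(\delta)}-1)=\pi^m\,\Theta(a_1,\dots,a_m)$$
in $O/\pi^{m+1}$.
\end{proof}

\section{A reciprocity law}\label{sec-rec}
Let $r$ be the integer of Proposition \ref{prop-cube} for $m$ and $\mathcal A$. We construct $\cV=\cV_0\oplus\cV_1$ and $\tilde x$ so that $\Theta$ satisfies the hypothesis of that proposition.

\subsection{A family with constant localization}
\begin{lem}\label{lem-const}
There are a subgroup $\cV_0\subset\cX(S)$ of dimension $r$, with dual $\Delta_0$, and a $C$-invariant lift $\tilde x_0\in H^1_S(X_{m+1}[\Delta_0])$ of $x$ whose localization modulo $\pi$ is $(\loc\bar x)[0]$.
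\end{lem}
\begin{proof}
Take a large finite subgroup $\mathcal U\subset\cX(S)$. Choose a $C$-invariant lift of $x$ over its dual, with localization $\sum c_\delta[\delta]$. The map
$$\mathcal U^r\to\cH(\bar X)[\F_p^r],\qquad(a_1,\dots,a_r)\mapsto\sum_\delta\bar c_\delta\,[(a_1(\delta),\dots,a_r(\delta))]$$
has degree $\le r(p-1)$, and its value at $0$ is $(\loc\bar x)[0]$. By Lemma \ref{lem-level} it takes this value on a set whose density is bounded below independently of $\mathcal U$. If $\mathcal U$ is large enough, that set contains a linearly independent tuple. Let $\cV_0$ be its span, and $\tilde x_0$ the image of the chosen lift.
\end{proof}

Put $N=\bar Y[\Delta_0]$. Let $z:G_k\to N$ be a cocycle representing the image of $\tilde x_0$. Let $P$ be the space of functions $\lambda:\Delta_0\to\F_p$ with $\lambda(t\delta)=t^{m-1}\lambda(\delta)$ for $t\in\F_p^\times$, and let $P^\vee$ be its dual. Define
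$$(\ ,\ ):N\times N\to P^\vee\otimes\mu_p(\omega^{-1}),\qquad(u[\delta],v[\delta'])(\lambda)=\lambda(\delta-\delta')\,\bar h(u,v).$$
By \eqref{eq-sym} and the congruence $m\equiv j$, this pairing is $G_k$-equivariant and skew-symmetric. Its values span the target, because $\bar h\ne0$. Having equivariance and skew-symmetry together is what required the symmetry of $b$.

The class of $z\cup z$ is locally trivial over $K$. Above $S$ this follows from Lemma \ref{lem-const} and the isotropy of $H^1_f$. At silent primes $z$ is a coboundary, and at all other primes it is unramified. By the Hasse principle for the Brauer group of $K$, the class is zero over $K$, and so over $k$. Choose a continuous cochain $\gamma$ on $G_k$ with
$$d\gamma=z\cup z.$$
Let $S_1\supset S$ be such that $N$, $z$ and $\gamma$ are inflated from $G_{k,S_1}$.

For a silent prime $q\notin S_1$, there is a unique $u_q\in N$ with $z=du_q$ on $G_{k_q}$. Then
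$$\kappa_q=\gamma-u_q\cup z$$
is an unramified cocycle on $G_{k_q}$. We obtain a linear map
$$\beta:\cX(S_1)\to P^\vee,\qquad\beta(a)=\sum_{q}\inv_q(a\cup\kappa_q),$$
where $q$ runs over the silent primes outside $S_1$. Only primes where $a$ ramifies contribute.

\subsection{Computation of the multilinear form}
Let $\cV_1\subset\cX(S_1)$ be finite, with dual $\Delta_1$. It meets $\cV_0$ trivially, since the non-zero elements of $\cV_0$ ramify in $S_1$. Put $\cV=\cV_0\oplus\cV_1$. By Proposition \ref{prop-lift}, $\tilde x_0$ has a $C$-invariant lift $\tilde x$ over $\Delta=\Delta_0\times\Delta_1$. Let $\Theta$ be attached to $\tilde x$ as in \S\ref{subsec-van}.

\begin{prop}\label{prop-rec}
For $a_1,\dots,a_{m-1}\in\cV_0$ and $a\in\cV_1$,
$$\Theta(a_1,\dots,a_{m-1},a)=e\cdot\beta(a)(\lambda),\qquad\text{where }\lambda=a_1\cdots a_{m-1}\in P.$$
\end{prop}
\begin{proof}
Let $G_k$ act on $\F_p\oplus\F_pt$ by $g\cdot1=1+a(g)t$ and $g\cdot t=\omega(g)t$. The map from $\F_p[\Delta_1]$ given by $[\delta]\mapsto1+a(\delta)t$ is equivariant. The image of $\tilde x$ in $H^1(k,N\oplus Nt)$ is represented by a cocycle $z+z't$. Here $z'$ is a cochain with values in $N(\omega)$, and $dz'=-a\cup z$. Hence
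$$\Xi=z'\cup z-a\cup\gamma$$
is a $2$-cocycle on $G_k$ with values in $P^\vee\otimes\mu_p$. Its local invariants add up to zero. We compute them.

At a place $w$ of $K$ above $S$ the cocycle $a$ vanishes, so $\Xi=z'\cup z$ there. Up to projection from $\bar X$ to $\bar Y$, we have
$$\loc z'=\sum_{\delta=(\delta_0,\delta_1)}a(\delta_1)\,\bar c_\delta[\delta_0],\qquad\loc z=(\loc\bar x)[0].$$
Summing over all $w\mid S$ gives
$$e\sum_{v\in S}\inv_v(\Xi)(\lambda)=\Theta(a_1,\dots,a_{m-1},a).$$

Let $v\in S_1\setminus S$. Again $\Xi=z'\cup z$ over $K$. If $v$ is silent, then $z$ is a coboundary at $v$. Otherwise $z$ and $z'$ are both unramified at $v$. In either case $\inv_v\Xi=0$.

If $v\notin S_1$ is not silent, then $a$, $z$, $z'$ and $\gamma$ all factor through the unramified quotient of $G_{k_v}$. So $\inv_v\Xi=0$.

Finally let $q\notin S_1$ be silent. Then $z'-a\cup u_q$ is a cocycle on $G_{k_q}$, and so a coboundary by Lemma \ref{lem-silent}. Thus $\Xi$ is cohomologous to $-a\cup\kappa_q$ at $q$. These primes contribute $-\beta(a)$ in total.
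\end{proof}

\subsection{Choice of Frobenius elements}
\begin{prop}\label{prop-surj}
The map $\beta$ is surjective.
\end{prop}
\begin{proof}
Let $H$ be the kernel of the action of $G_K$ on $N\oplus A[p]\oplus\mu_p$. We first show that $z(H)=N$. If not, the $G_K$-submodule $z(H)$ dies in a simple quotient $N'$ of $N$. The image of $\tau$ is central in $G_K/H$, so $z|_{G_K}$ is a coboundary in $N'$ by Sah's lemma.

The inertia groups at silent primes outside $S$ act trivially on $\bar Y$, and they generate the translations by $\Delta_0$. These translations therefore form a central $p$-subgroup of the image of $G_K$ in $\mathrm{Aut}(N)$, and they act trivially on $N'$. So $N'$ is a quotient of $\bar Y$ in which the class of $x$ vanishes. This contradicts the construction of $Y$.

On the commutator subgroup $[H,H]$ the cocycle $z$ vanishes, so $\gamma$ is a homomorphism there. For $g,g'\in H$, the equation $d\gamma=z\cup z$ and skew-symmetry give
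$$\gamma([g,g'])=\gamma(gg')-\gamma(g'g)=-2\,(z(g),z(g')).$$
Since $z(H)=N$, we conclude that $\gamma$ maps $[H,H]$ onto $P^\vee\otimes\mu_p(\omega^{-1})$.

Take $\rho\in[H,H]$. Both $\sigma$ and $\rho$ are trivial on the field $K(S_1)$ of Lemma \ref{lem-supply}, which is an abelian $p$-extension of $K(\mu_p)$. Choose a prime $q\notin S_1$, and a decomposition group at $q$, whose Frobenius element equals $\sigma\rho$ in a sufficiently large finite quotient of $G_k$. The choice of the decomposition group does not affect $\beta$, since $\inv_q(a\cup\kappa_q)=-\inv_q\Xi$. Then $q$ is silent, and some $a\in\cX(S_1)$ is ramified exactly at $q$.

We have $z(\sigma\rho)=z(\sigma)$, $\gamma(\sigma\rho)=\gamma(\sigma)+\gamma(\rho)$ and $u_q=(\sigma-1)^{-1}z(\sigma)$. Hence
$$\kappa_q(\Fr_q)=\gamma(\sigma)-\bigl((\sigma-1)^{-1}z(\sigma),z(\sigma)\bigr)+\gamma(\rho).$$
As $\rho$ varies, this takes every value. After a trivialization of $\mu_p(\omega^{-1})$ over $K(\mu_p)$, local duality shows that $\beta(a)$ is $\kappa_q(\Fr_q)$ times a non-zero scalar. So $\beta$ is onto.
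\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Choose a finite $\cV_1$ with $\beta(\cV_1)=P^\vee$. If $a_1,\dots,a_{m-1}\in\cV_0$ are linearly independent, their product takes the value $1$ somewhere on $\Delta_0$. By Proposition \ref{prop-rec}, $\Theta(a_1,\dots,a_{m-1},\,\cdot\,)$ is then non-zero on $\cV_1$. Proposition \ref{prop-cube} gives a tuple with $F(a_I)=F(0)$ for all $I$ and $\Theta\ne0$. This contradicts Proposition \ref{prop-van}.
\end{proof}

\section{The main theorem}\label{sec-final}
\begin{lem}\label{lem-dual}
Let $B$ be an abelian variety over $k$, and $\Pi$ an irreducible constituent of $V_pB\otimes\bar\Q_p$. Then $\dim H^1_f(k,\Pi)=\dim H^1_f(k,\Pi^\vee(1))$.
\end{lem}
\begin{proof}
Neither representation has invariants. By global duality \cite[Chapitre II]{FP}, the difference of the two dimensions is
$$\sum_{v\mid p}\dim\bigl(D_{\mathrm{dR},v}(\Pi)/\mathrm{Fil}^0\bigr)-\sum_{v\mid\infty}\dim\Pi^{G_{k_v}}.$$
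The constituent $\Pi$ is cut out by an idempotent of $\End_k(B)\otimes\bar\Q_p$. The two sums are the ranks of this idempotent on the scalar extensions of the $\Q$-vector spaces $\mathrm{Lie}(B)$ and $\bigoplus_{v\mid\infty}H_1(B(\bar k_v),\Q)^{G_{k_v}}$. After tensoring with $\mathbb R$, both spaces become the Lie algebra of $B(k\otimes\mathbb R)$. So they have the same character as $\End_k(B)$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $a_0$, $W$ and $Y$ as in \S\ref{sec-min}, and let $\Pi$ be a constituent of $W\otimes\bar\Q_p$. Every class of $H^1_f(k,\Pi)$ is the image of $x$ under an equivariant map $W^s\to\Pi$, and $x$ comes from $Y\otimes\Q_p$. So $\Pi$ occurs in the semi-simple representation $Y\otimes\bar\Q_p$ at least $\dim H^1_f(k,\Pi)$ times.

Suppose that the conclusion fails for $\Pi$. Then $Y\otimes\bar\Q_p$ has one of the following direct summands:
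\begin{itemize}
\item $\Pi$, if $\Pi$ is orthogonal;
\item $\Pi\oplus\Pi$, if $\Pi$ is symplectic;
\item $\Pi\oplus\Pi^\vee(1)$, by Lemma \ref{lem-dual}, if $\Pi$ is not self-dual.
\end{itemize}
Each carries a non-zero symmetric equivariant pairing. The existence of such a pairing descends to $\Q_p$, contrary to Theorem \ref{thm-key}. By \eqref{eq-dec}, the conclusion holds for all non-trivial powers of $\chi_{a_0}$.

We now continue by induction. Suppose that the conclusion holds for all non-trivial characters of the field $L_n/K$ cut out by a finite subgroup of $\cX(R)$. The elements $\sigma$ and $\tau$ fix $L_n$, so $A'=\Res_{L_n/k}A$ satisfies (1) and (2). Apply the result just proved to $A'$, adding to $R$ the primes ramified in $L_n$. A prime which is silent for $A'$ is silent for $A$. So we obtain a class $a\in\cX(R)$ outside the given subgroup.

The new characters are the $\psi\chi_a^j$, with $\psi$ a character of $\Gal(L_n/K)$ and $p\nmid j$. The representation $V_pA\otimes\Ind(\psi\chi_a^j)$ is a direct summand of $V_pA'\otimes\Ind\chi_a^j$. So the conclusion holds for the field $L_{n+1}$ obtained by adjoining $a$. We take $L_\infty=\bigcup_nL_n$.
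\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Take the field $L_\infty$ constructed above for $\prod A_i$, and let $B$ be one of the $A_i$. Let $\chi\ne1$ be a character of $\Gal(L_\infty/K)$. The restriction of $V_pB$ to $G_K$ is absolutely irreducible. The conjugates of $V_pB\otimes\chi$ under $C$ are distinguished by inertia at a prime where $\chi$ ramifies. So $V_pB\otimes\Ind\chi$ is irreducible, and Shapiro's lemma gives
$$d(\chi):=\dim H^1_f(K,V_pB\otimes\chi)\le1.$$

We find the parity of $d(\chi)$ by the method of \cite{MR1}. Let $K^+$ be the subfield of $K$ fixed by the involution in $C$. The lattice $T_pB\otimes\Ind_K^{K^+}O(\chi)$ has a perfect equivariant alternating $O$-bilinear pairing. By Flach's generalization of the Cassels--Tate pairing \cite{Fl}, its Selmer group modulo the divisible part carries a non-degenerate skew-symmetric pairing. As $p$ is odd, the $\pi$-torsion of that finite module has even dimension. So $d(\chi)$ is congruent modulo $2$ to the dimension of the $\pi$-torsion in the Selmer group of $B[p^\infty]\otimes O(\chi)$ over $K$.

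This $\pi$-torsion is a subgroup of $H^1(K,B[p])$ defined by local conditions. The conditions do not depend on $\chi$. Indeed $\chi$ is trivial above $R$, the local cohomology vanishes at silent primes, and the condition is the unramified one elsewhere. The same argument applies to $\chi=1$. Hence $d(\chi)\equiv r_p(B/K)\pmod2$, and summing over $\chi$ gives the formula.

In the even case, let $y\in B(L)$, and let $g$ lie in an inertia group of $L/K$. The rank does not grow from $K$ to $L$, so $gy-y$ is a torsion point. It reduces to zero at the prime in question. That prime has good reduction, and its absolute ramification index is at most $p[K:\Q]$. By the choice of $R$ this is less than the residue characteristic minus one. So reduction is injective on torsion, and $gy=y$. The inertia groups generate $\Gal(L/K)$, so $y\in B(K)$.
\end{proof}

It remains to justify the remarks on conditions (1) and (2) made in the introduction.

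\begin{lem}\label{lem-large}
Conditions (1) and (2) hold if an element of $G_K$ acts on $A[p]$ by $-1$. For fixed $A$ and $K$, they hold for all but finitely many $p$.
\end{lem}
\begin{proof}
In the first case, the prime-to-$p$ part of the element acts on $T_pA$ by $-1$. It fixes $\mu_p$ by the Weil pairing, so it serves as both $\sigma$ and $\tau$.

For the second assertion we use a theorem of Serre \cite[Th\'eor\`eme 3]{Wi}: there is $c\ge1$ such that, for every $p$, the image of $G_K$ on $T_pA$ contains all scalars $t^c$ with $t\in\Z_p^\times$. This gives (2) for $p>c+1$.

Fix a prime $\ell$, and let $\nu$ be the $\ell$-adic cyclotomic character. Consider the function $\det(g^{2c}-\nu(g)^c)$ on the Zariski closure of the image of $G_K$ on $V_\ell A\oplus\Q_\ell(1)$. Over $\mathbb C_\ell$ this group contains the image of the Hodge--Tate cocharacter \cite{Se}. On that image $g$ has eigenvalues $1$ and $t$, and $\nu=t$. So the function is not identically zero. By the Chebotarev density theorem, there is a prime $w$ of good reduction for which the integer
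$$D=\det(\Fr_w^{2c}-\mathrm Nw^c)$$
is non-zero. This integer does not depend on $\ell$.

Let $p\nmid D\cdot\mathrm Nw$. Let $\sigma$ be the product of $\Fr_w^{2c}$ and an element acting on $T_pA$ by $\mathrm Nw^{-c}$. Then $\sigma$ has trivial cyclotomic character, and $\sigma-1$ is invertible on $A[p]$. This gives (1).
\end{proof}

\begin{thebibliography}{MR2}
\bibitem[AM]{AM} Aichinger, E., Moosbauer, J.: Chevalley--Warning type results on abelian groups. J. Algebra 569 (2021), 30--66.
\bibitem[BNS]{BNS} Babai, L., Nisan, N., Szegedy, M.: Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. J. Comput. System Sci. 45 (1992), 204--232.
\bibitem[BD]{BD} Bertolini, M., Darmon, H.: Iwasawa's main conjecture for elliptic curves over anticyclotomic $\Z_p$-extensions. Ann. of Math. 162 (2005), 1--64.
\bibitem[BK]{BK} Bloch, S., Kato, K.: $L$-functions and Tamagawa numbers of motives. The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
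\bibitem[C]{C} Cornut, C.: Mazur's conjecture on higher Heegner points. Invent. Math. 148 (2002), 495--523.
\bibitem[CV]{CV} Cornut, C., Vatsal, V.: Nontriviality of Rankin--Selberg $L$-functions and CM points. $L$-functions and Galois representations, Cambridge Univ. Press, 2007, 121--186.
\bibitem[DR]{DR} Darmon, H., Rotger, V.: Diagonal cycles and Euler systems II. J. Amer. Math. Soc. 30 (2017), 601--672.
\bibitem[DD]{DD} Dokchitser, T., Dokchitser, V.: On the Birch--Swinnerton-Dyer quotients modulo squares. Ann. of Math. 172 (2010), 567--596.
\bibitem[Fa]{Fa} Faltings, G.: Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. Invent. Math. 73 (1983), 349--366.
\bibitem[Fl]{Fl} Flach, M.: A generalisation of the Cassels--Tate pairing. J. Reine Angew. Math. 412 (1990), 113--127.
\bibitem[FP]{FP} Fontaine, J.-M., Perrin-Riou, B.: Autour des conjectures de Bloch et Kato. Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994, 599--706.
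\bibitem[Ma]{Ma} Mazur, B.: Modular curves and arithmetic. Proc. ICM (Warsaw, 1983), 185--211.
\bibitem[MR1]{MR1} Mazur, B., Rubin, K.: Finding large Selmer rank via an arithmetic theory of local constants. Ann. of Math. 166 (2007), 579--612.
\bibitem[MR2]{MR2} Mazur, B., Rubin, K.: Diophantine stability (with an appendix by M. Larsen). Amer. J. Math. 140 (2018), 571--616.
\bibitem[Mi]{Mi} Milne, J.S.: Arithmetic duality theorems. Second edition, 2006.
\bibitem[Mo]{Mo} Morgan, A.: Hasse principle for Kummer varieties in the case of generic $2$-torsion. arXiv:2309.02374.
\bibitem[Se]{Se} Serre, J.-P.: Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate. Ast\'erisque 65 (1979), 155--188.
\bibitem[Sm]{Sm} Smith, A.: The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I. arXiv:2207.05674.
\bibitem[TW]{TW} Taylor, R., Wiles, A.: Ring-theoretic properties of certain Hecke algebras. Ann. of Math. 141 (1995), 553--572.
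\bibitem[V]{V} Vatsal, V.: Uniform distribution of Heegner points. Invent. Math. 148 (2002), 1--46.
\bibitem[W]{W} Wiles, A.: Modular elliptic curves and Fermat's last theorem. Ann. of Math. 141 (1995), 443--551.
\bibitem[Wi]{Wi} Wintenberger, J.-P.: D\'emonstration d'une conjecture de Lang dans des cas particuliers. J. Reine Angew. Math. 553 (2002), 1--16.
\end{thebibliography}
\end{document}
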